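\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NL}{\mathsf{NL}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\CCV}{\textsc{Ccv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\B}{\{0,1\}}
\newcommand{\cE}{\mathcal{E}}

\title{Comparator Circuits Are Rigid:\\ Encoding the State Does Not Restore Fan-Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The comparator circuit value problem, and with it the stable marriage problem,
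is believed not to be $\P$-complete because comparator gates cannot copy a bit.
This reason says nothing about simulations that store the state in an
error-correcting code. We prove a structure theorem that does. Under any input
distribution, a comparator circuit with $w$ wires and any number of gates splits
into $O(\log^5 w)$ segments, each of which approximately just copies the functions
carried by its wires. The theorem holds for every composition of monotone
$1$-Lipschitz maps. It implies that a step-by-step simulation of $T$ affine maps on
$n$ bits needs $2^{\Omega(\min\{n,T^{1/5}\})}$ wires, however the state is encoded.
For pointer chasing we allow the encoding to depend on the whole history and the
gadgets to preprocess each pointer table arbitrarily, and show that one sweep over
the tables still advances the pointer by only polylogarithmically many steps.
Both lower bounds are false for $1$-Lipschitz gadgets that are not monotone.
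\end{abstract}

\tableofcontents

\section{Introduction}

A comparator gate takes two bits and returns their conjunction and their
disjunction. A comparator circuit applies a sequence of such gates to pairs chosen
from $w$ wires, so that a value is consumed by the gate that reads it. The problem
$\CCV$ asks for the final value of a given wire, and $\CC$ is the class of problems
reducible to $\CCV$. Mayr and Subramanian \cite{MS92,Sub94} showed that
\begin{equation}
\NL\subseteq\CC\subseteq\P,
\end{equation}
and that stable marriage and lexicographically first maximal matching are complete
for $\CC$. Cook, L\^e and Ye \cite{CLY11} sharpened these reductions. They asked
whether $\CCV$ is $\P$-complete and how $\CC$ compares with $\NC$, and noted that
there was no real evidence on either question.

Some evidence has been found since. Cook, Filmus and L\^e \cite{CFL14} showed that
relativized $\CC$ and relativized $\NC$ are incomparable. They also recorded the
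conjecture that matrix powering, an $\NC^2$ problem, lies outside $\CC$. Robere,
Pitassi, Rossman and Cook \cite{RPRC16} proved superpolynomial and exponential lower
bounds for \emph{monotone} comparator circuits, whose inputs may not be negated.
When negated inputs are allowed the best explicit lower bound is about $n^{1.5}$
\cite{GR20,CL22}.

The standard reason for expecting $\CC\ne\P$ is that comparator circuits are
\emph{$1$-Lipschitz}: flipping one input wire flips at most one output wire. If
every bit of a computation is kept on its own bundle of wires, then a gate of
fan-out two halves the size of the bundles, and $T$ such steps cost $2^T$ wires.
The proof in \cite{CFL14} that relativized $\CC$ misses part of $\NC$ also rests on
the Lipschitz property.

This reasoning leaves a gap. A simulation may encode the \emph{entire} state in a
code whose words are almost equidistant. Any map from codewords to codewords then
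nearly preserves distances, so the Lipschitz property is no obstacle. Encoding
configurations algebraically is how several surprising simulations are proved, for
example that of exponential time by refereed games \cite{FK97}. The gap is real:
with $1$-Lipschitz gadgets, polynomially many wires suffice for any computation
(Remark~\ref{re:lip}).

We show that comparator circuits cannot use this gap. Our argument needs only that
they are $1$-Lipschitz \emph{and monotone as functions of their wires}. We call such
maps \emph{tame}. Negated inputs and negation gates are covered, since double-rail
logic removes them. There are three results.

\begin{enumerate}
\item \emph{Rigidity} (Theorem~\ref{th:rigid}). Feed a random input, with any
distribution, to a sequence of tame maps on $w$ wires. Time can be cut into
$O(\varepsilon^{-5}\log^5(w/\varepsilon))$ intervals so that, inside an interval,
the wires at a later time are copies of wires at an earlier time up to relative
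error $\varepsilon$. The bound does not depend on the number of gates. This is a
statement about all comparator circuits, with no assumption on their form.
\item \emph{No encoding of the state helps} (Theorem~\ref{th:state}). Tame gadgets
that carry an encoded $n$-bit state through $T$ arbitrary affine steps need
$2^{\Omega(\min\{n,T^{1/5}\})}$ wires. The encodings and gadgets need not be
efficiently computable. This rules out gate-by-gate reductions to $\CCV$ from the
circuit value problem, and even from iterated matrix product over $\mathbb{F}_2$,
whenever the wires between gadgets carry a function of the current state.
\item \emph{Nor does an encoding of the history} (Theorem~\ref{th:sweep}). Suppose
that we follow a pointer through $T$ permutations, and that each gadget may depend
arbitrarily on one of them. We assume nothing about what the wires carry. Then
$T/\mathrm{polylog}(wT)$ sweeps through the permutations are needed, even when the
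gadgets appear in the right order.
\end{enumerate}

The proof of rigidity runs the circuit on real numbers, namely on the average of a
small sample of inputs. If little entropy is lost, the result must be close to the
average of the outputs. We then show that the only monotone functions that nearly
commute with averaging in this way are close to single input wires.

The closest earlier result is that of G\'al and Robere \cite{GR20}: all but
$\binom w2$ gates of a comparator circuit can be removed. That statement is exact
but polynomial in $w$, whereas ours is approximate and polylogarithmic. Exact
asymptotic forms of rigidity also appear in the dynamics of $\ell_1$-nonexpansive
maps \cite{AK87,Sch88}. Our potential is a submodular complexity measure, and Robere
and Zuiddam \cite{RZ21} showed that such measures characterize the amortized power
of comparator circuits. Razborov \cite{Raz92} proved that these measures are always
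small, so they are not enough by themselves. We combine the potential with a union
bound over the $w$ wires. The last step of Section~\ref{s:sweep} is round
elimination in the style of Nisan and Wigderson \cite{NW93}.

We do not prove that $\CC\neq\P$, which would separate $\NL$ from $\P$, and we do not
give a parallel algorithm for $\CCV$. Theorems~\ref{th:state} and~\ref{th:sweep} are
unconditional, but they concern the kinds of simulation that they define.

\section{Preliminaries}

\subsection{Comparator circuits and tame maps}

We identify a string in $\B^w$ with the set of its ones. Thus $|x|$ is its weight,
and $|x\oplus y|$ is the Hamming distance.

\begin{definition}
A map $F$ between Boolean cubes is \emph{tame} if
$|F(x)\setminus F(y)|\le|x\setminus y|$ for all $x,y$.
\end{definition}

\begin{proposition}
A map is tame iff it is monotone and $1$-Lipschitz. Every map computed by a
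comparator circuit is tame, also when wires with constant inputs are added and some
output wires are discarded.
\end{proposition}
\begin{proof}
A tame map is clearly monotone and $1$-Lipschitz. Conversely, for such a map
$F(x)\setminus F(y)$ is contained in $F(x\cup y)\setminus F(y)$, which has size at
most $|x\setminus y|$. A single comparator gate, the addition of a constant wire and
the removal of a wire are all tame, and tame maps are closed under composition.
\end{proof}

A comparator circuit with negation gates becomes one without them if every wire is
paired with a wire carrying its complement \cite[Section 4.4]{CLY11}. Our lower
bounds therefore apply to such circuits, with $w$ doubled.

Tame maps also arise in the general theory of stable matching. If a choice function
$C$ is substitutable and size monotone \cite{HM05}, then the set
$R(A)=A\setminus C(A)$ of rejected offers is monotone in $A$, and
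$|R(A')|-|R(A)|\le|A'|-|A|$ for $A\subseteq A'$. So $R$ is tame.

By padding with zeros we assume that all maps go from $\B^w$ to $\B^w$.

\subsection{Real inputs}

For $z\in[0,1]^w$ let $z^{>\theta}=\{i: z_i>\theta\}$. For a monotone
$f:\B^w\to\B$ let $\hat f(z)$ be the measure of the set of $\theta\in[0,1)$ with
$f(z^{>\theta})=1$. This is the Lov\'asz extension of $f$. For $\theta\in[0,1)$ it
satisfies
\begin{equation}\label{eq:level}
\hat f(z)>\theta\iff f(z^{>\theta})=1 .
\end{equation}
For a tame $F$ we define $\hat F$ coordinatewise. If $F$ is a comparator circuit, then
$\hat F$ is the same circuit run on real numbers with $\min$ and $\max$.

\begin{lemma}\label{lem:witness}
Let $\alpha,\beta\in[0,1)$. If $\hat f(z)\le\alpha$ and $\hat f(z')>\beta$, then some
$i$ has $z_i\le\alpha$ and $z'_i>\beta$.
\end{lemma}
\begin{proof}
By \eqref{eq:level}, $f$ rejects $z^{>\alpha}$ and accepts $(z')^{>\beta}$. So the
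second set is not contained in the first.
\end{proof}

\subsection{Random strings}

For a random bit $Y$ let $v(Y)=\min\{\Pr[Y=0],\Pr[Y=1]\}$. The \emph{variability} of
a random string $X$ is
\[
V(X)=\sum_i v(X_i)=\min_{u\in\B^w}\E|X\oplus u| .
\]
The second expression shows that $V(F(X))\le V(X)$ for tame $F$.

A \emph{copy map} $\pi:\B^w\to\B^w$ is a map each of whose output bits is a constant
or one of the input bits. There are $(w+2)^w$ of them. For jointly distributed
strings $X,Y$ let
\[
d(Y\mid X)=\min_\pi\E|Y\oplus\pi(X)| ,
\]
where $\pi$ ranges over copy maps. Always $d(Y\mid X)\le V(Y)$. When $d(Y\mid X)$ is
much smaller than $V(Y)$, almost all of $Y$ was already present in $X$.

\subsection{Notation}

Entropies are in nats. We write $h(p)=-p\ln p-(1-p)\ln(1-p)$, and
\begin{equation}\label{eq:kl}
\kl(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}
=\int_a^b\frac{t-a}{t(1-t)}\,dt\ \ge\ \frac{(a-b)^2}{2\max\{a,b\}} .
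\end{equation}
Two random variables are \emph{$\tau$-close} if their laws are within total variation
distance $\tau$. The symbols $c_1,c_2,c_3$ denote positive absolute constants, with
$c_2,c_3\ge1$. We use the following Chernoff bounds for a binomial variable $S$ and
$0\le t\le1$. If $\E S\le\nu$ then $\Pr[S\ge(1+t)\nu]\le e^{-t^2\nu/3}$. If
$\E S\ge\nu$ then $\Pr[S\le(1-t)\nu]\le e^{-t^2\nu/2}$.

\section{Tame maps do not increase entropy}

A comparator gate turns two independent fair bits into their AND and their OR.
Neither output is a copy of an input, and the sum of the entropies of the two wires
drops from $2h(1/2)$ to $2h(1/4)$. In this section and the next we show that a
tame map always pays in this way for anything other than copying.

Regard $z\in[0,1]^w$ as a forecast of a string $x$, and let
\[
\Lambda(x,z)=\sum_{i\in x}\ln\frac1{z_i}+\sum_{i\notin x}\ln\frac1{1-z_i}
\]
be its logarithmic loss.

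\begin{lemma}\label{lem:loss}
If $F$ is tame, then $\Lambda(F(x),\hat F(z))\le\Lambda(x,z)$.
\end{lemma}
\begin{proof}
Integrating each coordinate separately gives the familiar decomposition of the loss
into threshold losses \cite{Sch89}:
\[
\Lambda(x,z)=\int_0^1\left(\frac{|x\setminus z^{>\theta}|}{\theta}
+\frac{|z^{>\theta}\setminus x|}{1-\theta}\right)d\theta .
\]
By \eqref{eq:level} we have $\hat F(z)^{>\theta}=F(z^{>\theta})$. Since $F$ is tame,
neither numerator increases when we pass from $(x,z)$ to $(F(x),\hat F(z))$.
\end{proof}

Given a random string $X$, let $Z$ be the average of $m$ independent copies
$X^1,\dots,X^m$ of $X$, and put
\[
H_m(X)=\sum_i\E\,h(Z_i).
\]

\begin{corollary}\label{cor:sample}
Let $F$ be tame, and let $Z'$ be the average of $F(X^1),\dots,F(X^m)$. Then
\[
\sum_j\E\,\kl\bigl(Z'_j,\hat F_j(Z)\bigr)\le H_m(X)-H_m(F(X)).
\]
In particular $H_m(F(X))\le H_m(X)$.
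\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:loss} to $x=X^k$ and $z=Z$, and average over $k$. The right side
becomes $\sum_i h(Z_i)$. The left side becomes
$\sum_j\bigl(h(Z'_j)+\kl(Z'_j,\hat F_j(Z))\bigr)$. Now take expectations.
\end{proof}

\section{Comparator circuits are rigid}

\begin{theorem}\label{th:rigid}
Let $F_1,\dots,F_T$ be tame maps on $\B^w$, let $X_0$ be a random string, and let
$X_t=F_t(X_{t-1})$. For all $\varepsilon,\eta\in(0,1]$ the set $\{0,\dots,T\}$ can be
partitioned into
\[
O\!\left(\varepsilon^{-5}\log^5\frac{2w}{\varepsilon\eta}\right)
\]
intervals such that $d(X_t\mid X_s)\le\varepsilon V(X_t)+\eta$ whenever $s\le t$ lie in
the same interval.
\end{theorem}

Taking each $F_t$ to be one gate gives the statement for comparator circuits. To
prove the theorem we first bound from below a single term of the sum in
Corollary~\ref{cor:sample}.

\subsection{Only copies commute with averaging}

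\begin{lemma}\label{lem:main}
Let $f:\B^w\to\B$ be monotone, let $X$ be a random string with $v=v(f(X))>0$, and let
$\gamma\in(0,1]$. Suppose that $\Pr[X_i\ne f(X)]>\gamma v$ for every $i$. Let $Z$ and
$Z'$ be the averages of $X^1,\dots,X^m$ and of $f(X^1),\dots,f(X^m)$. If
$mv\ge(32\ln(4w)/\gamma)^2$, then
\[
\E\,\kl\bigl(Z',\hat f(Z)\bigr)\ge c_1\gamma^2/m .
\]
\end{lemma}

The idea is to replace about one standard deviation's worth of rejected sample points
by accepted ones. This moves $Z'$ but hardly changes the law of the sample. If
$\hat f(Z)$ keeps up with $Z'$, then by Lemma~\ref{lem:witness} some single
coordinate keeps up too, and that coordinate must be close to $f$.

\begin{proof}
Replacing $f(x)$ by $1-f(\mathbf1-x)$ and $X$ by $\mathbf1-X$ complements both $Z'$ and
$\hat f(Z)$, and changes nothing else. So we may assume that
$p=\Pr[f(X)=1]=v\le1/2$. Put
\[
\mu=mp,\qquad r=\lceil\sqrt\mu\rceil,\qquad\delta=\frac{\gamma r}{24m}.
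\]
The hypothesis gives $\sqrt\mu\ge44$. Hence $r\le2\sqrt\mu\le\mu/10$. Also
$m-\mu\ge\mu$.

Call the sample \emph{bad} if $|\hat f(Z)-Z'|>\delta$. The count $mZ'$ is binomial
with mean $\mu$. Let $P(a)=\Pr[mZ'=a]$, and let $b(a)$ be the probability that the
sample is bad given $mZ'=a$. Let $I$ be the set of integers $a$ with
$|a-\mu|\le2\sqrt\mu$.

\medskip\noindent\textbf{Claim:} $b(a)+b(a+r)\ge1/2$ for every $a\in I$.\medskip

Let $U^1,U^2,\dots$ be samples of $X$ conditioned on $f(X)=1$, and let
$W^1,W^2,\dots$ be samples of $X$ conditioned on $f(X)=0$, all independent. Put
\[
z=\frac1m\Bigl(\sum_{k\le a}U^k+\sum_{k\le m-a}W^k\Bigr),\qquad
z^+=\frac1m\Bigl(\sum_{k\le a+r}U^k+\sum_{k\le m-a-r}W^k\Bigr).
\]
These have the laws of $Z$ given $mZ'=a$ and given $mZ'=a+r$. Suppose that neither
sample is bad. Then $\hat f(z)\le a/m+\delta$ and $\hat f(z^+)>(a+r)/m-2\delta$. By
Lemma~\ref{lem:witness}, some $i$ satisfies
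\begin{equation}\label{eq:wit}
mz_i\le a+\gamma r/24\qquad\text{and}\qquad m(z_i^+-z_i)>r-\gamma r/8 .
\end{equation}
We bound the probability of \eqref{eq:wit} for a fixed $i$. Let
$\alpha=\Pr[X_i=0\mid f(X)=1]$ and $\beta=\Pr[X_i=1\mid f(X)=0]$. By hypothesis
$p\alpha+(1-p)\beta>\gamma p$. There are two cases.
\begin{enumerate}
\item Suppose $\alpha>\gamma/4$. The second part of \eqref{eq:wit} implies that fewer
than $\gamma r/8$ of the bits $U_i^{a+1},\dots,U_i^{a+r}$ are zero. The expected
number of zeros exceeds $\gamma r/4$, so this has probability at most
$e^{-\gamma r/32}$.
\item Suppose $\alpha\le\gamma/4$, so that $(1-p)\beta>3\gamma p/4$. Write
$mz_i=a-S_0+S_1$, where $S_0$ counts the zeros among $U_i^1,\dots,U_i^a$ and $S_1$
counts the ones among $W_i^1,\dots,W_i^{m-a}$. Since $|a-\mu|\le\mu/10$,
\[
\E S_0\le0.275\,\gamma\mu,\qquad
\E S_1\ge0.9\,(m-\mu)\beta\ge0.675\,\gamma\mu .
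\]
Each of the events $S_0\ge0.4\gamma\mu$ and $S_1\le0.5\gamma\mu$ has probability at
most $e^{-\gamma\mu/60}\le e^{-\gamma r/32}$. If neither occurs, then
$mz_i>a+\gamma\mu/10\ge a+\gamma r$, and the first part of \eqref{eq:wit} fails.
\end{enumerate}
So the probability that some $i$ satisfies \eqref{eq:wit} is at most
$2we^{-\gamma r/32}\le1/2$. This proves the Claim.

Next we compare $P(a)$ with $P(a+r)$. For $a\in I$ and $a\le s<a+r$ we have
$s+1\le\mu+4\sqrt\mu$, and therefore
\[
\frac{P(s+1)}{P(s)}=\frac{\mu}{s+1}\cdot\frac{m-s}{m-\mu}
\ge\Bigl(1-\frac4{\sqrt\mu}\Bigr)^2\ge e^{-16/\sqrt\mu}.
\]
Hence $P(a+r)\ge e^{-32}P(a)$. By Chebyshev's inequality $\sum_{a\in I}P(a)\ge3/4$. So
the probability that the sample is bad and $mZ'\in I\cup(I+r)$ is at least
\[
\frac12\sum_{a\in I}\bigl(P(a)b(a)+P(a+r)b(a+r)\bigr)\ge\frac3{16}\,e^{-32}.
\]
On this event $Z'\le1.2p$. For fixed $a$ the lower bound in \eqref{eq:kl} grows as $b$
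moves away from $a$. Since $\delta\le p/240$, it follows that
\[
\kl\bigl(Z',\hat f(Z)\bigr)\ge\frac{\delta^2}{2(1.2p+\delta)}\ge\frac{\delta^2}{3p}
\ge\frac{\gamma^2}{1728\,m}.\qedhere
\]
\end{proof}

\subsection{The potential}

Wires of different bias need different sample sizes, so we add up $H_m$ over all
relevant scales. Fix $\gamma,\eta\in(0,1]$ and a real $K\ge\ln(4w/(\gamma\eta))$. Put
\[
M=(32K/\gamma)^2,\qquad L=\lceil\log_2(2Mw/\eta)\rceil=O(K),\qquad
\Phi(X)=\sum_{l=1}^{L}H_{2^l}(X).
\]

\begin{lemma}\label{lem:phi}
For every random string $X$ we have $\Phi(X)\le Lw$ and
\[
V(X)/2\le\Phi(X)\le c_2K^2\bigl(V(X)+\eta\bigr).
\]
\end{lemma}
\begin{proof}
The first bound holds because $h\le1$. Let $v_i=v(X_i)$. Then
$H_2(X)=\sum_i2v_i(1-v_i)\ln2\ge V(X)/2$. By concavity $H_m(X)\le\sum_ih(v_i)$.
Finally $h(v)\le v\ln(e/v)\le(1+K)\max\{v,\eta/w\}$, because $v\ln(e/v)$ is increasing
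on $(0,1]$.
\end{proof}

\begin{lemma}\label{lem:pay}
Let $F$ be tame and let $Y=F(X)$. Then $\Phi(Y)\le\Phi(X)$, and
\[
d(Y\mid X)\le\gamma V(Y)+\eta+\frac{c_3K^2}{\gamma^4}\bigl(\Phi(X)-\Phi(Y)\bigr).
\]
\end{lemma}
\begin{proof}
The first statement follows from Corollary~\ref{cor:sample}. For the second, let
$v_j=v(Y_j)$ and choose a copy map one output at a time.

If $v_j<\eta/w$, use the best constant. These outputs contribute at most $\eta$ in
total. If $\Pr[Y_j\ne X_i]\le\gamma v_j$ for some $i$, use $X_i$. These outputs
contribute at most $\gamma V(Y)$ in total.

For every other $j$ use the best constant, which contributes $v_j$. Let $m_j$ be the
least power of two with $m_jv_j\ge M$. Then $2\le m_j\le2^L$ and $v_j<2M/m_j$. By
Lemma~\ref{lem:main}, with samples of size $m_j$,
\[
v_j<\frac{2M}{m_j}\le\frac{2M}{c_1\gamma^2}\,\E\,\kl\bigl(Z'_j,\hat F_j(Z)\bigr).
\]
Group these $j$ by the value of $m_j$ and apply Corollary~\ref{cor:sample} to each
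group. Their total contribution is at most
$\frac{2M}{c_1\gamma^2}(\Phi(X)-\Phi(Y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Define $\Phi$ with parameters $\gamma=\varepsilon/2$, $\eta'=\eta/2$ and
$K=\ln(4w/(\gamma\eta'))$. The numbers $\Psi_t=\Phi(X_t)+\eta'$ are nonincreasing and lie
between $\eta'$ and $Lw+\eta'$. Let $\lambda=\gamma^5/(2c_2c_3K^4)$, and group the
times $t$ by the value of $\lfloor\log_{1+\lambda}(\Psi_t/\eta')\rfloor$. This gives
$O(K/\lambda)=O(K^5/\varepsilon^5)$ intervals.

Let $s\le t$ be in the same interval. By Lemma~\ref{lem:phi},
\[
\Phi(X_s)-\Phi(X_t)\le\lambda\Psi_t\le2c_2\lambda K^2\bigl(V(X_t)+\eta'\bigr).
\]
The composite map from time $s$ to time $t$ is tame. So Lemma~\ref{lem:pay} gives
\[
d(X_t\mid X_s)\le\gamma V(X_t)+\eta'+\gamma\bigl(V(X_t)+\eta'\bigr)
\le\varepsilon V(X_t)+\eta.\qedhere
\]
\end{proof}

\section{No encoding of the state simulates fan-out}\label{s:state}

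A reduction by local replacement turns each step of a computation into a gadget.
Between gadgets the wires hold some encoding of the current state. The next
definition places no restriction on this encoding, which may change from step to
step.

\begin{definition}\label{def:sim}
Let $\mathcal G$ be a set of permutations of $\B^n$. A \emph{simulation of $T$ steps
from $\mathcal G$} on $w$ wires consists of maps $E_0,\dots,E_T:\B^n\to\B^w$ and tame
maps $F_{t,g}$, for $1\le t\le T$ and $g\in\mathcal G$, such that for all $x$
\[
F_{t,g}(E_{t-1}(x))=E_t(g(x)),
\]
and the first bit of $E_T(x)$ is the first bit of $x$.
\end{definition}

\begin{theorem}\label{th:state}
Let $\mathcal G$ be the set of affine permutations of $\mathbb F_2^n$. If there is a
simulation of $T$ steps from $\mathcal G$ on $w$ wires, then either
$w\ge2^{(n-8)/3}$ or $T=O(\log^5 2w)$.
\end{theorem}
\begin{proof}
Let $N=2^n$, and suppose $256w^3<N$. Let $x$ be uniform, and put $V_t=V(E_t(x))$.
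Permutations preserve the uniform distribution and tame maps do not increase
variability. So $V_t\ge V_T\ge1/2$ for all $t$.

We first show that for each $t\ge1$ some $g_t\in\mathcal G$ satisfies
\begin{equation}\label{eq:far}
d\bigl(E_t(g_t(x))\mid E_{t-1}(x)\bigr)\ge(V_t-1/16)/2 .
\end{equation}
Fix a coordinate $i$ of $E_{t-1}$, equal to one on a set $S$ of density $q$. Fix a
coordinate $j$ of $E_t$, equal to one on a set $S'$ of density $p$, and assume that
$v=\min\{p,1-p\}\ge1/(16w)$. A random $g\in\mathcal G$ sends two distinct points to a
uniformly random pair of distinct points. Hence $\sigma=|S\cap g^{-1}(S')|/N$ has mean
$pq$ and variance at most $v/N$.

The two coordinates disagree on a fraction $p+q-2\sigma$ of all $x$. The mean of this
fraction is $p(1-q)+q(1-p)\ge v$. By Chebyshev's inequality it is below $v/2$ with
probability at most $16/(vN)\le256w/N$. There are at most $w^2$ pairs $(i,j)$, so some
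$g_t$ avoids all these events. The coordinates $j$ with $v<1/(16w)$ account for at most
$1/16$ of $V_t$. This proves \eqref{eq:far}.

Now apply Theorem~\ref{th:rigid} to $X_0=E_0(x)$ and $F_t=F_{t,g_t}$, with
$\varepsilon=1/4$ and $\eta=1/16$. The pair $(X_{t-1},X_t)$ has the same law as
$(E_{t-1}(x),E_t(g_t(x)))$. If $t-1$ and $t$ were in the same interval, then
\eqref{eq:far} would give $(V_t-1/16)/2\le V_t/4+1/16$, that is, $V_t\le3/8$. So every
interval is a single point, and $T=O(\log^52w)$.
\end{proof}

Some alternative of the form $w\ge2^{\Omega(n)}$ is unavoidable, since one wire per
state simulates any number of steps.

\begin{corollary}
Let $\mathcal G$ contain the identity, the maps $x_i\leftarrow x_i\oplus x_j$ for
$i\neq j$, and the maps $x_i\leftarrow x_i\oplus1$. A simulation of $n^7$ steps from
$\mathcal G$ needs $2^{\Omega(n)}$ wires.
\end{corollary}
\begin{proof}
Every affine permutation is a product of $O(n^2)$ of these maps. Composing gadgets
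gives a simulation of $\Omega(n^5)$ affine steps.
\end{proof}

The product of a sequence of affine maps can be computed in $\NC^2$. So
Theorem~\ref{th:state} bears on both conjectures, $\CC\ne\P$ and
$\NC^2\not\subseteq\CC$.

\begin{remark}\label{re:lip}
Monotonicity is essential, so no argument based on the Lipschitz property alone can
prove Theorem~\ref{th:state}. Take a prime $q$ with $nT<q\le2nT$, and let $P_x$ be the
polynomial over $\mathbb F_q$ with coefficient vector $x$. Put $N_t=q-t(n-1)$ and
$E_t(x)=\{(a,P_x(a)):0\le a<N_t\}$, a subset of a fixed set of $q^2$ wires. Distinct
values of $E_{t-1}$ are at distance at least $2N_t$.

On an input at distance $e<N_t$ from $E_{t-1}(x)$, let the gadget output the first
$N_t-e$ elements of $E_t(g(x))$. On all other inputs let it output the empty set.
This map is $1$-Lipschitz for every function $g$. The last gadget may instead output
just the required bit, since every map with one output bit is $1$-Lipschitz. Thus
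$O(n^2T^2)$ wires suffice. Letting the output fade with the distance from a center is
the device behind the blob-like functions of \cite{CFL14}.
\end{remark}

\section{No encoding of the history speeds up pointer chasing}\label{s:sweep}

Definition~\ref{def:sim} does not let the wires remember earlier steps. We now drop
every assumption about what they carry. To keep the circuit from simply storing its
whole input, we let the steps be arbitrary permutations, as in an oracle separation.

Let $D=\B^n$ and $N=2^n$. Given permutations $g_1,\dots,g_T$ of $D$, let $x_0=0^n$ and
$x_t=g_t(x_{t-1})$. The task is to find the first bit of $x_T$.

\begin{definition}
A \emph{circuit with $r$ sweeps} on $w$ wires is a family of tame maps $F_{\rho,t,g}$,
where $1\le\rho\le r$, $1\le t\le T$, and $g$ ranges over the permutations of $D$. It
starts from the zero string. For $\rho=1,\dots,r$ it applies
$F_{\rho,1,g_1},\dots,F_{\rho,T,g_T}$ in this order. It then outputs its first wire.
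\end{definition}

A gadget may depend on its permutation in any way. For example, it may be a comparator
circuit of any size whose constant wires hold a low-degree extension of that
permutation. By Remark~\ref{re:lip}, one sweep on $O(n^2T^2)$ wires would be enough if
the gadgets were only required to be $1$-Lipschitz.

\begin{theorem}\label{th:sweep}
Let $n$ be sufficiently large, and let $wT\le2^{n/10}$. Suppose that a circuit with $r$
sweeps on $w$ wires finds the first bit of $x_T$ with probability at least $2/3$, over
independent uniformly random permutations. Then $T=O\bigl(r\log^{13}(2wT)\bigr)$.
\end{theorem}

The proof shows that after polylogarithmically many gadgets the wires have forgotten
the pointer. At each step, either the potential drops, or the gadget is nearly a copy
map. A copy map has too short a description to say much about the next pointer.

\subsection{A short message hides most entries}

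The \emph{deficiency} of a random permutation $g$ of $D$ is $\ln N!-H(g)$. The
following lemma is standard.

\begin{lemma}\label{lem:hide}
Let $N\ge4$, let $g$ have deficiency at most $\Delta$, and let $\sigma$ be a function of
$g$ that takes at most $e^{\ell}$ values. Let $u$ and $y$ be uniform in $D$, independent
of each other and of $g$. Then $(u,\sigma,g(u))$ is $\tau$-close to $(u,\sigma,y)$,
where $\tau=\sqrt{\Delta+\ell+1}\,N^{-1/4}$.
\end{lemma}
\begin{proof}
Let $A\subseteq D$ have size $k=\lfloor\sqrt N\rfloor$. Then
\[
\ln N!-\Delta-\ell\le H(g\mid\sigma)\le\sum_{x\in A}H(g(x)\mid\sigma)+\ln(N-k)! .
\]
Moreover $\ln(N!/(N-k)!)\ge k\ln N-k^2/N$. Averaging over $A$ gives
\[
\ln N-H(g(u)\mid u,\sigma)\le\frac{\Delta+\ell}{k}+\frac kN
\le\frac{2(\Delta+\ell)+1}{\sqrt N}.
\]
Now apply Pinsker's inequality.
\end{proof}

\subsection{The wires forget the pointer}

\begin{lemma}\label{lem:forget}
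There is an absolute constant $C$ with the following property. Let $\beta\in(0,1/2]$
and $\Delta\ge0$, and put
\[
K=C\ln(2w/\beta),\qquad T_0=\lceil CK^{13}\rceil,\qquad
\tau=\sqrt{\Delta+w\ln(w+2)+1}\,N^{-1/4}.
\]
Assume that $\tau\le\beta/(2wT_0)$. Let $(y_0,s_0)\in D\times\B^w$ be random, with $y_0$
uniform. Let $g_1,\dots,g_{T_0}$ be random permutations of deficiency at most $\Delta$,
independent of each other and of $(y_0,s_0)$. Given tame maps $F_{t,g}$, put
$y_t=g_t(y_{t-1})$ and $s_t=F_{t,g_t}(s_{t-1})$.

Then $(y_{T_0},s_{T_0})$ is $\beta$-close to a pair $(y,s)$ in which $y$ is uniform and
independent of $s$.
\end{lemma}
\begin{proof}
Define $\Phi$ using $K$ and the parameters
\[
\gamma=\frac1{12c_2K^2},\qquad\eta=\frac{\beta}{48c_2K^2},
\]
and put $\lambda=\gamma^5/(c_3K^2)$. For large $C$ we have
$K\ge\ln(4w/(\gamma\eta))$, as the definition of $\Phi$ requires. We also have
$w\tau\le\eta$ and $(1-\lambda)^{T_0}Lw\le\beta/4$.

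A \emph{code} is a map $E:D\to\B^w$. We write $\Phi(E)$ and $V(E)$ for the values of
$\Phi$ and $V$ on the string $E(u)$, where $u$ is uniform. For a random code $\cE$, put
$\varphi(\cE)=\E\,\Phi(\cE)$. We say that $\cE$ \emph{represents} the pair $(u,\cE(u))$,
where $u$ is uniform and independent of $\cE$.

\medskip\noindent\textbf{Claim:} For each $t\le T_0$ there is a random code $\cE_t$ that
represents a pair $t\tau$-close to $(y_t,s_t)$, and has
$\varphi(\cE_t)\le\max\{(1-\lambda)^tLw,\ \beta/4\}$.\medskip

We use induction on $t$. For $t=0$, draw each $\cE_0(y)$ independently from the law of
$s_0$ given $y_0=y$.

For the induction step let $\cE=\cE_{t-1}$ and $\varphi=\varphi(\cE)$. Let $g$ be a copy
of $g_t$ independent of $\cE$. Define a random code $\cE'$ by
\[
\cE'(g(x))=F_{t,g}(\cE(x))\qquad(x\in D).
\]
It represents $(u',s')=(g(u),F_{t,g}(\cE(u)))$, which is $(t-1)\tau$-close to
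$(y_t,s_t)$. By Lemma~\ref{lem:pay}, $\varphi(\cE')\le\varphi$. If $\varphi\le\beta/4$ or
$\varphi(\cE')\le(1-\lambda)\varphi$, we take $\cE_t=\cE'$.

So assume that $\varphi>\beta/4$ and $\varphi-\varphi(\cE')<\lambda\varphi$. For each
value of $(\cE,g)$, choose a copy map $\pi$ that attains
$d\bigl(F_{t,g}(\cE(u))\mid\cE(u)\bigr)$. Let $b=\pi(\cE(u))$. We apply
Lemma~\ref{lem:pay} for each value of $(\cE,g)$ and take expectations. Since
$V(\cE')\le2\Phi(\cE')\le2\Phi(\cE)$, this gives
\begin{equation}\label{eq:err}
\E|s'\oplus b|\le2\gamma\varphi+\eta+\frac{c_3K^2}{\gamma^4}\lambda\varphi
=3\gamma\varphi+\eta .
\end{equation}

Let $R=(\cE,\pi,u)$, and note that $R$ determines $b$. For fixed $\cE$, the map $\pi$ is
a function of $g$ with at most $(w+2)^w$ values. By Lemma~\ref{lem:hide}, $(R,u')$ is
$\tau$-close to $(R,y)$, where $y$ is uniform and independent of $R$.

We now build a different code. First draw $R$. Then, independently for each $x\in D$,
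draw $\cE_t(x)$ from the law of $s'$ given $R$ and $u'=x$. If that condition has
probability zero, put $\cE_t(x)=b$. The triple $(R,y,\cE_t(y))$ is then $\tau$-close to
$(R,u',s')$. So $\cE_t$ represents a pair that is $t\tau$-close to $(y_t,s_t)$.

All the words of $\cE_t$ were drawn with the same $b$. So by \eqref{eq:err},
\[
\E\,V(\cE_t)\le\E|\cE_t(y)\oplus b|\le3\gamma\varphi+\eta+w\tau\le3\gamma\varphi+2\eta .
\]
By Lemma~\ref{lem:phi},
\[
\varphi(\cE_t)\le c_2K^2(3\gamma\varphi+3\eta)=\frac\varphi4+\frac\beta{16}
\le\frac\varphi2\le(1-\lambda)\varphi .
\]
This proves the Claim.

For $t=T_0$ we get $\varphi(\cE_t)\le\beta/4$, and hence $\E\,V(\cE_t)\le\beta/2$. Let $s$
be the coordinatewise majority of the words of $\cE_t$. It is independent of $u$, and
$\Pr[\cE_t(u)\ne s]\le\beta/2$. Since $T_0\tau\le\beta/2$, the lemma follows.
\end{proof}

\subsection{Eliminating the sweeps}

\begin{proof}[Proof of Theorem~\ref{th:sweep}]
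Put $\beta=1/(20T)$ and $\Delta=T^2w+\ln(1/\beta)$. Let $T_0$ and $\tau$ be as in
Lemma~\ref{lem:forget}. Then $T_0=O(\log^{13}(2wT))=O(n^{13})$ and
$\tau=O(wT)\,2^{-n/4}$. So
\[
2wT_0\tau/\beta=O\bigl(n^{13}(wT)^2\bigr)\,2^{-n/4}\le1
\]
for large $n$, as that lemma requires. Let $j_\rho=1+\rho(T_0+1)$. We assume that
$j_r\le T$, and show that the circuit succeeds with probability less than $2/3$.

Let $\Pi_\rho$ be the sequence of all strings on the wires during the first $\rho$
sweeps. Conditioned on any value of $\Pi_\rho$, the tuple $(g_1,\dots,g_T)$ is uniform
on a product set. So the $g_t$ remain independent. Call a value of $\Pi_\rho$
\emph{typical} if its probability is at least $\beta\,2^{-rTw}$. The other values have
total probability at most $\beta$. Given a typical value, every $g_t$ has deficiency at
most $\Delta$, because $r\le T$.

Let $e_\rho$ be the expected total variation distance between the uniform distribution
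and the law of $x_{j_\rho}$ given $\Pi_\rho$. We have $e_0=0$. We will show that
\begin{equation}\label{eq:step}
e_{\rho+1}\le e_\rho+3\beta\qquad(0\le\rho<r).
\end{equation}

Condition on a typical value of $\Pi_\rho$. Let $j=j_\rho$ and $k=j+T_0$, and let $e$ be
the distance of $x_j$ from uniform. Write $s_t$ for the string after gadget $t$ of sweep
$\rho+1$. The pair $(x_j,s_j)$ is determined by $g_1,\dots,g_j$, so it is independent of
the later permutations. It is $e$-close to a pair whose first member is uniform. By
Lemma~\ref{lem:forget}, $(x_k,s_k)$ is $(e+\beta)$-close to a pair $(y,s)$ with $y$
uniform and independent of $s$.

Let $g=g_{k+1}$. For fixed $x$ and $s$, let $\psi(x,s)\in[0,1]$ be the expected distance
from uniform of the law of $g(x)$ given the string $F_{\rho+1,k+1,g}(s)$. By
Lemma~\ref{lem:hide}, the average of $\psi(x,s)$ over $x$ is at most $\tau$ for every
$s$. Therefore
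\[
\E\,\psi(x_k,s_k)\le e+\beta+\tau\le e+2\beta .
\]

The permutation $g$ is independent of all the others. So $\E\,\psi(x_k,s_k)$ is the
expected distance from uniform of $x_{k+1}=g(x_k)$, given $s_{k+1}$ and all permutations
other than $g$. These data determine the whole of sweep $\rho+1$. Conditioning on less
information cannot increase the expected distance. Averaging over $\Pi_\rho$, and adding
$\beta$ for its atypical values, gives \eqref{eq:step}.

Hence $e_r\le3r\beta\le3/20$. Given $\Pi_r$, the pointer $x_T$ is the image of $x_{j_r}$
under a permutation independent of $x_{j_r}$. So it is at least as close to uniform. The
output is determined by $\Pi_r$, and so it is correct with probability at most
$1/2+3/20<2/3$.

It follows that a successful circuit has $T<j_r$, that is, $T\le r(T_0+1)$.
\end{proof}

\begin{corollary}
For $T=n^{14}$, a circuit with at most $n$ sweeps that finds the first bit of $x_T$ with
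probability at least $2/3$ has $2^{\Omega(n)}$ wires.
\end{corollary}

\section{Conclusion and future work}

The Lipschitz property, which is what the absence of fan-out is usually taken to mean,
does not by itself prevent a step-by-step simulation of general circuits. Together with
monotonicity it does. Under any input distribution, the family of functions carried by
$w$ wires can be substantially renewed only polylogarithmically many times. This gives
evidence for $\CC\ne\P$ that does not depend on how the state is encoded. It applies
equally to gadgets built from substitutable, size monotone choice functions.

Theorem~\ref{th:sweep} limits the number of sweeps. We do not know whether tame gadgets
that are interleaved arbitrarily, for polynomially many sweeps, can follow a long chain
of pointers. The difficulty is that Lemma~\ref{lem:pay} charges very little for a small
change, so many small changes interleaved with other gadgets escape our accounting. We
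have also not tried to optimize the exponents $5$ and $13$.

The main open question is whether rigidity has an algorithmic form.
Theorem~\ref{th:rigid} says that a comparator circuit has only polylogarithmically many
essentially different layers, which is what one would expect of a problem in $\NC$.
However, the errors of the intervals add up to more than the total variability, and the
copy maps depend on the input distribution. So the theorem does not yield a parallel
algorithm, even a nonuniform one. Bipartite matching has recently been placed in $\NC$
\cite{CGGRT26}, and it remains to be seen whether stable marriage will follow.

\end{document}
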